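\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\operatorname{La}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wzeta}{\overline{\zeta}}

\title[Multiple series by telescoping]{Multiple hypergeometric series and multiple zeta values: a proof by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Cresson, Fischler and Rivoal that express multiple hypergeometric series through multiple polylogarithms and multiple zeta values, with the same bounds on weight and depth. It consists of one telescoping identity and an induction on the depth. For multiple zeta values, every series met along the way converges, so that neither polylogarithms nor regularisation are needed.
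\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For positive integers $s_1,\dots,s_q$ with $s_1\ge2$, the \emph{multiple zeta value} of depth $q$ and weight $s_1+\dots+s_q$ is
\[
\zeta(s_1,\dots,s_q)=\sum_{k_1>\dots>k_q\ge1}\frac1{k_1^{s_1}\cdots k_q^{s_q}}.
\]
Let $\wzeta(s_1,\dots,s_q)$ be the same sum with weak inequalities. Sorting its terms according to which indices coincide shows that it is a sum of multiple zeta values of the same weight and of depth at most $q$. We also use the \emph{multiple polylogarithms}
\[
\La_{s_1,\dots,s_q}(x_1,\dots,x_q)=\sum_{k_1\ge\dots\ge k_q\ge1}\frac{x_1^{k_1}\cdots x_q^{k_q}}{k_1^{s_1}\cdots k_q^{s_q}}
\qquad(|x_1|<1,\ |x_i|\le1).
\]
Here the $s_i$ are arbitrary integers and the weight is $\sum_i\max(s_i,0)$. In depth $0$, all these sums are equal to $1$.

The irrationality of $\zeta(3)$ \cite{Ap}, and that of infinitely many odd zeta values \cite{BR}, can be proved by summing well-chosen rational functions over the positive integers. To carry this method over to higher depth, Cresson, Fischler and Rivoal \cite{CFR} studied the series
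\begin{equation}\label{eq:series}
\sum_{k_1\ge\dots\ge k_p\ge1}\frac{P(k_1,\dots,k_p)}{(k_1)_{n_1+1}^{A_1}\cdots(k_p)_{n_p+1}^{A_p}}\,z_1^{-k_1}\cdots z_p^{-k_p},
\end{equation}
where $P\in\Q[X_1,\dots,X_p]$, the numbers $A_i\ge1$ and $n_i\ge0$ are integers, and $(k)_m=k(k+1)\cdots(k+m-1)$. Put $W=A_1+\dots+A_p$. We reprove their three decomposition theorems, which carry the same numbers in \cite{CFR}.

\begin{theo}\label{th:1}
On the domain $|z_1|>1$, $|z_2|,\dots,|z_p|\ge1$, the series \eqref{eq:series} is a linear combination, with coefficients in $\Q[z_1,\dots,z_p]$, of polylogarithms $\La_{s_1,\dots,s_q}(1/\widehat z_1,\dots,1/\widehat z_q)$ with $s_t\in\Z$, of depth $0\le q\le p$ and weight at most $W$. In each of them,
\[
\widehat z_t=z_{a_{t-1}+1}\cdots z_{a_t}\quad\text{for some integers }0=a_0<a_1<\dots<a_q\le p.
\]
\end{theo}

\begin{remark}
This is slightly sharper than the statement in \cite{CFR}, where the coefficients are Laurent polynomials and the products $\widehat z_t$ are not specified. The bounds of \cite{CFR} for denominators and degrees are recovered in \S\ref{sec:refine}.
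\end{remark}

Exponents $s_t\le0$ can be removed at the price of poles in the coefficients.

\begin{theo}\label{th:2}
On the domain $|z_1|,\dots,|z_p|>1$, the series \eqref{eq:series} is a linear combination of those polylogarithms of Theorem~\ref{th:1} in which all $s_t\ge1$, with coefficients in the ring
\[
\Lambda=\Q\big[z_1,\dots,z_p,\ (1-z_az_{a+1}\cdots z_b)^{-1}\ (1\le a\le b\le p)\big].
\]
\end{theo}

The case that matters for multiple zeta values is $z_1=\dots=z_p=1$.

\begin{theo}\label{th:3}
If the series \eqref{eq:series} converges for $z_1=\dots=z_p=1$, its sum lies in the $\Q$-vector space $\cZ_{p,W}$ spanned by the multiple zeta values of depth $0\le q\le p$ and weight at most $W$.
\end{theo}

As no order of summation is prescribed, convergence means absolute convergence. This includes every series satisfying the convergence criterion of \cite{CFR}; see Remark~\ref{rem:criterion}. Conditionally convergent and regularised sums are covered by a complement in \S\ref{ssec:abel}.

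In \cite{CFR}, Theorem~\ref{th:1} comes from a recursion on a larger class of series, whose summation ranges are ``modulated''. Theorem~\ref{th:2} needs a second recursion, on truncated polylogarithms. Theorem~\ref{th:3} needs a third, which uses the first together with the behaviour of polylogarithms near $1$ and the regularisation of divergent multiple zeta values. Zlobin \cite{Zl1} independently obtained a one-variable form of Theorem~\ref{th:2}, and reached multiple zeta values by letting the variable tend to $1$; see the account in \cite[\S2]{Fi}. The shortest earlier route that we know to statements like Theorems~\ref{th:1} and~\ref{th:2} is the synchronisation algorithm of Vermaseren \cite[\S3]{Ve} and of Moch, Uwer and Weinzierl \cite[\S3]{MUW}. It works with truncated sums, and has separate rules for adjusting an upper limit, lowering a shift and removing a negative exponent. At the point $1$ it also produces divergent pieces, which must be regularised; compare \cite[\S2]{AS}.

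The present proof is simpler in two respects. First, one identity (Lemma~\ref{lem:tel}), valid at any position of the complete series, replaces all these rules. No modulated or truncated sums are introduced, and Theorems~\ref{th:1} and~\ref{th:2} then take a paragraph each. Second, and this is the main gain, the passage to the limit and the regularisation disappear from Theorem~\ref{th:3}. The divergences are created by splitting the summand into partial fractions. We keep the differences $g(X)-g(X+1)$ in one piece, and the induction then stays among convergent series. It does not use Theorem~\ref{th:1} or Theorem~\ref{th:2}. All three proofs are algorithms.

The individual ingredients have precedents. Lemma~\ref{lem:tel} is the discrete analogue of integration by parts in iterated integrals \cite{Ch}, and for the outermost index it is essentially the shift rule of \cite[\S3.1]{MUW}. Reducing rational functions modulo differences goes back to Abramov \cite{Ab}, and Dupont \cite{Du} uses it for linear forms in zeta values in depth $1$. Summing out a polynomial factor while keeping track of degrees is done in \cite[\S7]{CFR} and \cite[\S3]{Zl2}. Fan \cite[\S3]{Fa} shows that this step preserves admissibility of integer indices, which corresponds to $n_1=\dots=n_p=0$. Finally, Brown \cite{Br} evaluates periods of moduli spaces by an induction on primitives that is similar in spirit.

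The proofs of Theorems~\ref{th:1}--\ref{th:3} occupy \S\ref{sec:th1}, \S\ref{sec:th2} and \S\S\ref{ssec:conv}--\ref{ssec:th3}, and use no result from the literature. The other sections are examples and complements.

\section{Two examples}

\subsection{Depth 1}
For $|z|>1$ and a rational function $g$ without poles at the positive integers,
\[
\sum_{k\ge1}\big(zg(k)-g(k+1)\big)z^{-k}=g(1).
\]
So, up to a term of depth $0$, shifting the argument of $g$ multiplies $\sum g(k)z^{-k}$ by $z$. In particular $\sum_{k\ge1}z^{-k}(k+j)^{-s}$ differs from $z^j\La_s(1/z)$ by a polynomial.

\subsection{Depth 2}
Consider
\[
T=\sum_{k_1\ge k_2\ge1}\frac1{k_1^2(k_1+1)}\cdot\frac1{k_2+1}.
\]
Partial fractions in $k_1$ would give three series, two of them divergent. Instead, put $u(k)=\frac1k-\frac1{k+1}$. The two factors are $k_1^{-2}-u(k_1)$ and $k_2^{-1}-u(k_2)$, so
\[
T=\wzeta(2,1)-\sum_{k_1\ge k_2\ge1}\frac{u(k_2)}{k_1^2}-\sum_{k_1\ge k_2\ge1}\frac{u(k_1)}{k_2+1}.
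\]
In each of the last two series, the sum over the argument of $u$ telescopes and leaves $\sum_{k\ge1}\frac1{k(k+1)}=1$. Hence $T=\wzeta(2,1)-2$.

\section{Proof of Theorem~\ref{th:1}}\label{sec:th1}

\subsection{Notation}
Let $\cR$ be the ring of those $f\in\Q(X)$ whose finite poles all lie in $\{0,-1,-2,\dots\}$. The \emph{weight} $w(f)$ is the highest order of these poles, or $0$ if $f$ is a polynomial. Put $f^+(X)=f(X+1)$. For $f,g\in\cR$ we have $f^+\in\cR$ and
\begin{equation}\label{eq:weight}
w(f^+)=w(f),\qquad w(fg)\le w(f)+w(g).
\end{equation}
A \emph{word} of depth $p$ is a tuple $(f_1,\dots,f_p)\in\cR^p$. Its weight is $\sum_iw(f_i)$, and its sum is
\[
S(f_1,\dots,f_p)=\sum_{k_1\ge\dots\ge k_p\ge1}\ \prod_{i=1}^pf_i(k_i)z_i^{-k_i}.
\]
We say that the entry $f_i$ carries the variable $z_i$. The empty word has sum $1$. The sum is multilinear in the entries, and we use the same notation for entries with complex coefficients.

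Expanding $P$ into monomials $X_1^{e_1}\cdots X_p^{e_p}$ writes \eqref{eq:series} as a rational combination of the sums of the words
\begin{equation}\label{eq:mono}
\Big(X^{e_1}\big/(X)_{n_1+1}^{A_1},\ \dots,\ X^{e_p}\big/(X)_{n_p+1}^{A_p}\Big),
\end{equation}
which have weight at most $W$. So we fix $W$ and argue by induction on $p$, for all words of weight at most $W$ at once. The case $p=0$ is always trivial.

\subsection{The telescoping identity}

\begin{lem}\label{lem:tel}
Let $1\le i\le p$, and let $g$ and the $f_h$ $(h\ne i)$ belong to $\cR$. Then
\begin{multline}\label{eq:tel}
S(\dots,f_{i-1},\,z_ig-g^+,\,f_{i+1},\dots)\\
=z_i\,S(\dots,f_{i-1},\,gf_{i+1},\dots)-S(\dots,f_{i-1}g^+,\,f_{i+1},\dots),
\end{multline}
provided that these series converge absolutely and, if $i=1$, that $g(k)z_1^{-k}\to0$ as $k\to\infty$. On the right, $gf_{i+1}$ carries $z_iz_{i+1}$, the entry $f_{i-1}g^+$ carries $z_{i-1}z_i$, and the other entries keep their variables. If $i=p$, the first term is to be read as $g(1)S(f_1,\dots,f_{p-1})$. If $i=1$, the second term is omitted.
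\end{lem}

\begin{proof}
Sum first over $k_i$. It runs from $a=k_{i+1}$ to $b=k_{i-1}$, with $a=1$ if $i=p$ and $b=\infty$ if $i=1$, and
\[
\sum_{k=a}^b\big(z_ig(k)-g(k+1)\big)z_i^{-k}=z_i\,g(a)z_i^{-a}-g^+(b)z_i^{-b}.\qedhere
\]
\end{proof}

The words on the right of \eqref{eq:tel} have depth $p-1$. By \eqref{eq:weight}, their weight is at most that of $(\dots,f_{i-1},g,f_{i+1},\dots)$.

\subsection{The induction}\label{ssec:ind}
On the domain of Theorem~\ref{th:1}, every summand is $O(k_1^C|z_1|^{-k_1})$ for some $C$. The lists of variables on the right of \eqref{eq:tel} lie in the corresponding domain for depth $p-1$. Hence Lemma~\ref{lem:tel} always applies.

Let $\cM$ be the $\Q[z_1,\dots,z_p]$-module spanned by the polylogarithms of the theorem. The new lists of variables arise by multiplying two neighbours or by dropping the last variable, and both operations respect the form of the $\widehat z_t$. By induction, the right side of \eqref{eq:tel} therefore lies in $\cM$. In other words, for words of depth $p$ and weight at most $W$, with $g$ in position $i$,
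\begin{equation}\label{eq:shift}
S(\dots,g^+,\dots)\equiv z_i\,S(\dots,g,\dots)\pmod{\cM}.
\end{equation}
By partial fractions and multilinearity, it suffices to treat words with entries $(X+j_i)^{-s_i}$, where $j_i\ge0$ and $s_i\in\Z$ are integers and $\sum_i\max(s_i,0)\le W$. Their sums are called \emph{bricks} in \cite{CFR}. Applying \eqref{eq:shift} $j_i$ times in each position $i$ gives
\begin{equation}\label{eq:brick}
S\big((X+j_1)^{-s_1},\dots,(X+j_p)^{-s_p}\big)\equiv z_1^{j_1}\cdots z_p^{j_p}\,\La_{s_1,\dots,s_p}(1/z_1,\dots,1/z_p).
\end{equation}
The right side belongs to $\cM$, which proves Theorem~\ref{th:1}.\qed

\section{A refinement of Theorem~\ref{th:1}}\label{sec:refine}

The next statement is not used later. It contains the estimates for bricks in \cite[Th\'eor\`eme~6(ii)]{CFR}. Let $d_J=\operatorname{lcm}(1,\dots,J)$, with $d_0=1$.

\begin{theo}\label{th:4}
Consider the brick in \eqref{eq:brick} with all $s_i\ge1$, and put $J=\max_ij_i$ and $\Sigma=\sum_is_i$. It has a decomposition as in Theorem~\ref{th:1} into polylogarithms with positive exponents and of weight at most $\Sigma$. The coefficient of a polylogarithm of weight $v$ lies in $d_J^{\,v-\Sigma}\,\Z[z_1,\dots,z_p]$ and has degree at most $J$ in $z_1$.
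\end{theo}

\begin{proof}
We follow the induction of \S\ref{ssec:ind}, treating the positions in the order $p,\dots,1$. Each step uses \eqref{eq:tel} with $g=(X+\ell)^{-s_i}$ and $0\le\ell<j_i$. So all shifts stay in $[0,J]$, and $g(1)\in d_J^{-s_i}\Z$. For distinct integers $a,b\in[0,J]$ we have
\[
\frac1{(X+a)(X+b)}=\frac1{b-a}\Big(\frac1{X+a}-\frac1{X+b}\Big),\qquad (b-a)\mid d_J.
\]
By iteration, $(X+a)^{-s}(X+b)^{-t}$ with $s,t\ge1$ is a combination of $(X+a)^{-r}$ and $(X+b)^{-r}$, $1\le r\le s+t$, with coefficients in $d_J^{\,r-s-t}\Z$. This is also true when $a=b$. Hence the bricks of depth $p-1$ that appear have positive exponents, and one of weight $\Sigma'$ has its coefficient in $d_J^{\,\Sigma'-\Sigma}\Z[z_1,\dots,z_p]$. Induction now gives everything except the degree.

In the steps with $i\ge2$, the coefficients of the new bricks do not involve $z_1$, which enters only through their first variable. Their contribution has degree at most $J$ by induction. When we reach $i=1$, the other shifts are already zero. The step from $\ell+1$ to $\ell$ then yields bricks with shifts at most $\ell$, multiplied by monomials of degree at most $j_1-\ell$ in $z_1$. Their contribution has degree at most $j_1\le J$.
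\end{proof}

In particular, no exponent $s_t\le0$ is needed in Theorem~\ref{th:1} when $\deg_{X_i}P<A_i(n_i+1)$ for all $i$, since the entries of \eqref{eq:mono} then have no polynomial part.

\section{Non-positive exponents: proof of Theorem~\ref{th:2}}\label{sec:th2}

Repeat \S\ref{ssec:ind}, with $\cM$ now the $\Lambda$-module spanned by the polylogarithms of Theorem~\ref{th:2}. The rings attached to the new lists of variables are contained in $\Lambda$, so the induction hypothesis again gives \eqref{eq:shift} and \eqref{eq:brick}. This settles the bricks with all $s_i\ge1$.

Any other brick has a polynomial entry $g$, say in position $i$. By \eqref{eq:shift},
\[
S(\dots,g,\dots)\equiv\frac1{z_i-1}\,S(\dots,g^+-g,\dots)\pmod{\cM}.
\]
The polynomial $g^+-g$ has smaller degree than $g$. After $1+\deg g$ such steps the entry is zero, so the brick lies in $\cM$.\qed

\begin{remark}
For the word $(X^{-s_1},\dots,X^{-s_p})$, this gives the ``non-enrichment'' theorem \cite[Th\'eor\`eme~7]{CFR}.
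\end{remark}

\section{Proof of Theorem~\ref{th:3}}

\subsection{Convergence}\label{ssec:conv}
Here and in \S\ref{ssec:th3}, all variables are equal to $1$. The degree of a rational function is that of its numerator minus that of its denominator. Put $\delta(f)=1+\deg f$. We discard words with a zero entry, and call a word \emph{admissible} if
\[
\delta(f_1)+\dots+\delta(f_j)<0\qquad\text{for }1\le j\le p.
\]

\begin{lem}\label{lem:conv}
$(i)$ The sum of an admissible word converges absolutely.

$(ii)$ If \eqref{eq:series} converges absolutely, the word \eqref{eq:mono} is admissible for every monomial of $P$.
\end{lem}

\begin{proof}
$(i)$ We have $|f_i(k)|\ll k^{\delta(f_i)-1}$, and $\sum_{k\ge m}k^{d-1}\ll m^d$ when $d<0$. So summing $|f_1(k_1)\cdots f_j(k_j)|$ over $k_1,\dots,k_j$ in turn leaves $O\big(k_{j+1}^{\delta(f_1)+\dots+\delta(f_j)}\big)$. Take $j=p$, with $k_{p+1}=1$.

$(ii)$ Fix $j$ and put $D=\sum_{i\le j}A_i(n_i+1)$. Let $d$ be the total degree of $P\neq0$ in $X_1,\dots,X_j$, and let $P_d$ be the part of $P$ of degree $d$ in these variables. Choose integers $c_1>\dots>c_p\ge1$ with $P_d(c_1,\dots,c_p)\ne0$. For a small fixed $\eta>0$ and large $M$, consider the integer points with
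\[
c_iM\le k_i\le(c_i+\eta)M\quad(i\le j),\qquad k_i=c_i\quad(i>j).
\]
There are $\gg M^j$ of them, and they lie in the range of summation. At each of them $|P|\gg M^d$, while the denominator is $\ll M^D$. They thus contribute $\gg M^{j+d-D}$ to the series of absolute values. This contribution tends to $0$ as $M\to\infty$, so $j+d-D<0$. For the word \eqref{eq:mono} we get $\sum_{i\le j}\delta(f_i)=j+e_1+\dots+e_j-D\le j+d-D<0$.
\end{proof}

\subsection{The induction}\label{ssec:th3}
By Lemma~\ref{lem:conv}, it is enough to show that every admissible word $(f_1,\dots,f_p)$ of weight at most $W$ has its sum in $\cZ_{p,W}$. Assume this in depth $p-1$.

Call $f\in\cR$ a \emph{difference} if $f=g-g^+$ for some $g\in\cR$ with $\deg g=\delta(f)$ and $w(g)=w(f)$. Non-zero polynomials are differences. So are the functions
\[
u_{\ell,s}=(X+\ell)^{-s}-(X+\ell+1)^{-s}\qquad(\ell\ge0,\ s\ge1),
\]
which have weight $s$ and degree $-s-1$.

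\medskip
\emph{First case: some entry $f_i=g-g^+$ is a difference.} Since $\deg g=\delta(f_i)$,
\[
\delta(gf_{i+1})=\delta(f_i)+\delta(f_{i+1}),\qquad\delta(f_{i-1}g^+)=\delta(f_{i-1})+\delta(f_i).
\]
So the partial sums of $\delta$ along each word on the right of \eqref{eq:tel} are among those along $(f_1,\dots,f_p)$, and these words are admissible. If $i=1$, then $\deg g=\delta(f_1)<0$, so $g(k)\to0$. Lemma~\ref{lem:tel} therefore applies, and the induction hypothesis gives $S(f_1,\dots,f_p)\in\cZ_{p-1,W}$.

\medskip
\emph{General case.} Split each entry into its polynomial part and its part of negative degree. This raises no degree and no weight, so the resulting words are admissible and of weight at most $W$. Those with a polynomial entry fall under the first case. We may thus assume that $\deg f_i\le-1$ for all $i$. For such words, admissibility just means $\deg f_1\le-2$.

Since $(X+j)^{-s}=X^{-s}-\sum_{0\le\ell<j}u_{\ell,s}$, each $f_i$ is a rational combination of the functions $X^{-s}$ and $u_{\ell,s}$ with $1\le s\le w(f_i)$. All of them have degree at most $-2$ except $X^{-1}$, whose coefficient in $f_1$ must therefore vanish. Expanding by multilinearity, we again obtain only admissible words of weight at most $W$. Each of them either contains some $u_{\ell,s}$, and falls under the first case, or is $(X^{-s_1},\dots,X^{-s_p})$ with $s_1\ge2$. The sum of the latter is $\wzeta(s_1,\dots,s_p)\in\cZ_{p,W}$. This proves Theorem~\ref{th:3}.\qed

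\begin{remark}\label{rem:criterion}
The convergence criterion of \cite[Lemme~4]{CFR} is
\[
\sum_{i\le j}\deg_{X_i}P\le\sum_{i\le j}A_i(n_i+1)-j-1\qquad(1\le j\le p).
\]
It immediately makes every word \eqref{eq:mono} admissible, so Lemma~\ref{lem:conv}$(ii)$ is not needed for these series. We include that part because the criterion is sufficient but not necessary. It fails for $\sum_{k_1\ge k_2\ge1}(k_1^2+k_2^2)k_1^{-4}k_2^{-2}$, which converges to $\wzeta(2,2)+\zeta(3)$.
\end{remark}

\subsection{A complement: series that do not converge absolutely}\label{ssec:abel}
For completeness we also treat regularised sums, by a route mentioned but not followed in \cite[\S7.5]{CFR}. For a tuple $\underline s=(s_1,\dots,s_q)$ of positive integers, put
\[
L_{\underline s}(x)=\sum_{k_1>\dots>k_q\ge1}\frac{x^{k_1}}{k_1^{s_1}\cdots k_q^{s_q}},\qquad L_\emptyset=1.
\]
Here, and only here, we use shuffle regularisation \cite{IKZ} in the following form: \emph{there is a polynomial $Q_{\underline s}$ such that $L_{\underline s}(1-t)=Q_{\underline s}(\log t)+o(1)$ as $t\to0^+$, and $Q_{\underline s}(0)$ is a rational combination of multiple zeta values of the same weight and depth as $\underline s$.} (The shuffle product is homogeneous for both weight and depth.)

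\begin{theo}\label{th:5}
Let $P$ be arbitrary, and for $0<x<1$ let $F(x)$ be the series \eqref{eq:series} at $(z_1,\dots,z_p)=(1/x,1,\dots,1)$. For small $t>0$ there is a convergent expansion
\[
F(1-t)=\sum_{a\ge a_0}\ \sum_{b=0}^Wc_{a,b}\,t^a(\log t)^b,\qquad a_0\in\Z,\quad c_{a,b}\in\cZ_{p,W}.
\]
\end{theo}

\begin{proof}
Lemma~\ref{lem:tel} preserves lists of variables of the form $(1/x,1,\dots,1)$. Run the proof of \S\ref{sec:th2} for such lists, with coefficients in $\Q(x)$. The only change is that a polynomial entry in position $i\ge2$ is written as $g-g^+$, with $g$ a polynomial, and removed by \eqref{eq:tel}. After passing to strict inequalities, $F$ is a $\Q(x)$-combination of functions $L_{\underline s}$ of depth at most $p$ and weight at most $W$. Elements of $\Q(x)$ have rational Laurent coefficients at $x=1$, so it suffices to expand $L_{\underline s}(1-t)$.

We use induction on the weight. The derivative of $L_{\underline s}$ is $L_{s_1-1,s_2,\dots,s_q}(x)/x$ if $s_1\ge2$, and $L_{s_2,\dots,s_q}(x)/(1-x)$ if $s_1=1$. Termwise integration raises the degree in $\log t$ by at most one, and shows that all coefficients except possibly the constant one lie in $\cZ_{p,W}$. The constant coefficient is $Q_{\underline s}(0)$, which lies there too.
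\end{proof}

When $F$ diverges at most logarithmically, its regularised value is $c_{0,0}$, and we recover \cite[Th\'eor\`eme~9]{CFR}. If the partial sums of \eqref{eq:series} over $k_1\le N$ have a finite limit at $z_1=\dots=z_p=1$, Abel's theorem shows that this limit is $c_{0,0}$. So Theorem~\ref{th:3} also holds for this weaker notion of convergence.

\def\refname{Bibliography}
\end{document}
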